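\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{subsection}
\newenvironment{enua}{\begin{enumerate}[label=\textup{(\alph*)}]}{\end{enumerate}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cH}{\mathcal H}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cW}{\mathcal W}\newcommand{\cZ}{\mathcal Z}
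\newcommand{\bH}{\mathbf H}\newcommand{\bbS}{\mathbb S}\newcommand{\fX}{\mathfrak X}
\newcommand{\bm}{\mathbf m}\newcommand{\sh}{\mathsf h}\newcommand{\sk}{\mathsf k}
\newcommand{\Bs}{\mathsf B}\newcommand{\mG}{\widetilde G}\newcommand{\mT}{\widetilde T}
\newcommand{\YQ}{Y_{Q,n}}\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Twisted wreath products and Schur duality for covers of $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the pro-$p$ Iwahori--Hecke algebra of every tame Brylinski--Deligne cover of $\GL_d$, including the Kazhdan--Patterson covers, is a graded twist of a quantum wreath product. Its Gelfand--Graev module is antispherical, and its Schur algebra is a twist of a product of tensor products of quantum affine Schur algebras. For covers of an arbitrary split reductive group, we realize the pro-$p$ Schur algebra inside a quantum torus and determine a basis and the center.

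As an application, we prove that the Hecke algebra and the Schur algebra are mutual centralizers if and only if no reflection acts trivially on $Y/\YQ$. When the degree of the cover is prime to the number of components of the center, we also determine exactly when the two algebras are Morita equivalent through the Gelfand--Graev module, and the first degree in which this fails.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{On covering groups and their Whittaker modules}
\subsubsection{Hecke algebras and Schur algebras}
Let $F$ be a $p$-adic field whose residue field $\kappa$ has $q$ elements. Let $G$ be a split connected reductive group over $F$, with cocharacter lattice $Y$, roots $\Phi$, simple roots $\Delta$ and Weyl group $W$. Let $\mG$ be a Brylinski--Deligne cover of degree $n\mid q-1$ attached to a $W$-invariant quadratic form $Q$ on $Y$ (see \S\ref{sub:covers}). Write $\Bs$ for the associated bilinear form, and set
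\[
\YQ:=\{y\in Y\mid \Bs(y,Y)\subseteq n\ZZ\},\qquad n_\alpha:=n/\gcd(n,Q(\alpha^\vee)).
\]
The genuine pro-$p$ Iwahori--Hecke algebra $\cH$ of $\mG$ governs the principal series of depth zero. Their Whittaker models are encoded in the right $\cH$-module $\cW$ of pro-$p$ Iwahori fixed vectors in the Gelfand--Graev representation. The \emph{pro-$p$ Schur algebra} is
\[
\cS:=\End_\cH(\cW).
\]
For a linear group it is commutative and equals the center of $\cH$, by Bushnell--Henniart \cite{BH}. For a cover it is noncommutative in general, which reflects the failure of multiplicity one.

\subsubsection{Earlier work}
Gao--Gurevich--Karasiewicz \cite{GGK1} gave presentations of $\cH$ and $\cW$, and Wang \cite{Wa} studied the blocks of $\cH$. Buciumas--Lai \cite{BL} treat Savin's cover of $\GL_d$ under the assumption $2n\mid q-1$. They identify $\cH$ with a quantum wreath product in the sense of \cite{LNX} and $\cW$ with its antispherical module, and they obtain a basis of $\cS$ using \cite{LM}. The identification of $\cH$ for $n=1$ is in \cite{CS}. The other covers of $\GL_d$ and the other Cartan types are left open in \cite{BL}.

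At the Iwahori level, the Schur algebra is identified with a quantum affine Schur algebra for covers of $\GL_d$ of Savin type \cite{GGK2}, and for odd covers of $\mathrm{Sp}_{2d}$ \cite{Bu}. Fu--Hu \cite{FH} recently proved the double centralizer property for quantum affine Schur algebras of type A, settling a conjecture of \cite{DDF}. Genericity for covers of high degree is deduced from free $W$-orbits on $Y/\YQ$ in \cite{GGK2,Ka}. This leads to three problems:
\begin{enumerate}[label=(\textsf{Q}\arabic*):]
\item describe $\cH$, $\cW$ and $\cS$ by wreath products for every cover of $\GL_d$;
\item determine the structure of $\cS$ for every $G$;
\item decide when $\cH$ and $\cS$ are mutual centralizers on $\cW$.
\end{enumerate}

\subsection{On twisted wreath products and Schur duality}
\subsubsection{General linear groups}
If $D$ is a $\ZZ$-graded algebra and $\vartheta$ is a graded automorphism, the \emph{twist} $D^\vartheta$ of Zhang \cite{Zh} is the space $D$ with product $a*b:=a\,\vartheta^{\deg a}(b)$. For a root of unity $\xi$ of order dividing $q-1$, let $\mathbb A_\xi:=\CC\langle t,x^{\pm1}\rangle/(t^{q-1}-1,\ xt-\xi tx)$. A cover of $\GL_d$ has two parameters, $2\mathbf p=\Bs(\epsilon_1,\epsilon_1)$ and $\mathbf q=\Bs(\epsilon_1,\epsilon_2)$. Savin's cover has $\mathbf q=0$, and the Kazhdan--Patterson covers have $2\mathbf p-\mathbf q=-1$.

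\begin{mainthm}[Theorems \ref{thm:ident} and \ref{thm:wreathSchur}]\label{A}
Let $\mG$ be any cover of $\GL_d$ of degree $n\mid q-1$. There is a primitive $n$th root of unity $\zeta$ such that the following hold, with $\xi=\zeta^{2\mathbf p-\mathbf q}$ and with $\vartheta$ the automorphism multiplying each $t_j$ by $\zeta^{\mathbf q}$.
\begin{enua}
\item $\cH\cong(\mathbb A_\xi\wr\cH(d))^\vartheta$, and $\cW$ corresponds to the antispherical module.
\item With $k=(q-1)/n_\alpha$ and $\widehat S$ denoting quantum affine Schur algebras,
\[
\cS\cong\Big(\prod_{d_1+\dots+d_k=d}\widehat S(n_\alpha,d_1)\otimes\dots\otimes\widehat S(n_\alpha,d_k)\Big)^\vartheta .
\]
\end{enua}
\end{mainthm}

For Savin's cover the twist is trivial, and part (a) gives the identification theorems of \cite{BL} without the condition $2n\mid q-1$. In general the twist cannot be omitted (Remark \ref{rmk:twist}).

\subsubsection{Arbitrary Cartan type}
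Let $\cA=\bigoplus_{\lambda\in Y}\cA_\lambda$ be the pro-$p$ Hecke algebra of the covering torus. It is a quantum torus with $\cA_0=\CC[T_\kappa]$. Let $\cZ$ be its center.

\begin{mainthm}[Proposition \ref{prop:RTT}, Theorem \ref{thm:basis}, Corollary \ref{cor:center}]\label{B}
Let $G$ and $\mG$ be arbitrary.
\begin{enua}
\item $\cS$ is the subalgebra of $\cA$ cut out by one explicit linear equation for each simple root.
\item $\cS$ has an explicit basis indexed by the $W$-orbits on $Y\times\Hom(T_\kappa,\CC^\times)$. The basis is triangular with respect to the grading of $\cA$, and its lowest terms multiply as in $\cA$.
\item The center of $\cS$ is $\cZ^W$, and $\cS$ is commutative if and only if $\YQ=Y$.
\end{enua}
\end{mainthm}

\subsubsection{Schur duality}
Let $\nu$ be the linear form on the span of the coroots with $\nu(\alpha^\vee)=1/n_\alpha$ for $\alpha\in\Delta$. Let $\supp\alpha\subseteq\Delta$ be the support of a positive root $\alpha$, and put
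\begin{equation}\label{eq:delta0}
\delta_0:=\min\{|\supp\alpha| : \alpha\in\Phi_+,\ \nu(\alpha^\vee)\geq1\},\qquad \min\emptyset:=\infty .
\end{equation}

\begin{mainthm}[Theorems \ref{thm:duality} and \ref{thm:delta}, Corollary \ref{cor:Iwahori}]\label{C}
Let $G$ and $\mG$ be arbitrary.
\begin{enua}
\item The map $\cH^{\mathrm{op}}\to\End_\cS(\cW)$ is injective. It is bijective if and only if no reflection in $W$ acts trivially on $Y/\YQ$.
\item Suppose that $n$ is prime to the number of components of the center of $G$. Then $\cW$ is a progenerator, that is, every simple $\cH$-module is generic, if and only if $\delta_0=\infty$. If $2\leq\delta_0<\infty$, then the least $i>0$ with $\Ext^i_\cS(\cW,\cW)\neq0$ is $\delta_0-1$.
\end{enua}
Both statements also hold at the Iwahori level.
\end{mainthm}

For Savin's cover at the Iwahori level, part (a) is the theorem of \cite{FH} with Hecke parameter $q$. Fu and Hu argue with height one primes and a Frobenius extension. We also use a Frobenius property, and replace the height one analysis by a computation of the codimension of the whole non-generic locus.

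We work in the setting of \cite{GGK1}, and the field $F$ enters only through Theorems \ref{thm:pres} and \ref{thm:GG}, which are quoted from there. Without the coprimality hypothesis, Theorem \ref{C}(b) remains true if $\delta_0$ is replaced by an invariant $\delta\leq\delta_0$ defined through Levi subgroups. In that case we decide when $\delta=1$, but we do not obtain a closed formula for $\delta$.

\section{Twisted Quantum Wreath Products}
In this section we introduce the algebras that model the covers of $\GL_d$, together with their antispherical modules. Put $m:=q-1$, fix $d\geq2$, and let $\xi,\eta$ be $m$th roots of unity.

\subsection{The algebras}
\begin{defn}
Let $\bH(\xi,\eta)$ be the algebra generated by $t_j,x_j^{\pm1}$ $(1\leq j\leq d)$ and $H_i$ $(1\leq i<d)$, subject to the type A braid relations for the $H_i$ and
\begin{gather}
t_j^m=1,\qquad t_jt_k=t_kt_j,\qquad x_jx_k=x_kx_j,\qquad x_jt_k=\xi^{\delta_{jk}}\eta\,t_kx_j,\label{eq:R1}\\
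H_i^2=(q-1)e_iH_i+q,\qquad H_it_j=t_{s_i(j)}H_i,\label{eq:R2}\\
H_ix_i=x_{i+1}H_i+(q-1)e_ix_i,\qquad H_ix_j=x_jH_i\quad(j\neq i,i+1).\label{eq:R3}
\end{gather}
Here $e_i:=\frac1m\sum_{l=1}^mt_i^lt_{i+1}^{-l}$.
\end{defn}

Since $qH_i^{-1}=H_i-(q-1)e_i$, the first relation in \eqref{eq:R3} says that $x_{i+1}=qH_i^{-1}x_iH_i^{-1}$. It implies $H_ix_{i+1}=x_iH_i-(q-1)x_ie_i$. Hence the monomials $t^ax^\lambda H_w$ span the algebra, and $\bH(\xi,1)$ is the quantum wreath product $\mathbb A_\xi\wr\cH(d)$ with the parameters of \cite[\S3.1]{BL} and $R=q$.

Grade these algebras by $\deg x_j=1$ and $\deg t_j=\deg H_i=0$. Let $\vartheta$ be the automorphism that multiplies each $t_j$ by $\eta$ and fixes the $x_j$ and $H_i$.

\subsection{Antispherical modules and wreath Schur algebras}
Let $\Lambda_{N,d}$ be the set of weak compositions of $d$ with $N$ parts, and let $\Sigma_\mu\subseteq\Sigma_d$ be the Young subgroup of $\mu\in\Lambda_{N,d}$. With $\bH=\bH(\xi,\eta)$ and $g_i:=\sqrt q\,(1-e_i)-e_i$, put
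\[
M^\mu:=\bH\Big/\sum_{s_i\in\Sigma_\mu}(H_i-g_i)\bH,\qquad
\bbS(N,d;\xi,\eta):=\End_\bH\Big(\bigoplus_{\mu\in\Lambda_{N,d}}M^\mu\Big).
\]
We call $M^{(d)}$ the \emph{antispherical module}. For $\eta=1$ these are the modules and the wreath Schur algebras of \cite[\S3]{BL}.

\begin{lem}\label{lem:twist}
We have $\bH(\xi,\eta)\cong\bH(\xi,1)^\vartheta$ and $\bbS(N,d;\xi,\eta)\cong\bbS(N,d;\xi,1)^\vartheta$.
\end{lem}
\begin{proof}
As $\vartheta$ fixes $x_j$, $H_i$ and $e_i$, twisting affects only the last relation in \eqref{eq:R1}, where it introduces the factor $\eta$. This gives a graded homomorphism $\bH(\xi,\eta)\to\bH(\xi,1)^\vartheta$ commuting with $\vartheta$. The same construction with $\vartheta^{-1}$ gives its inverse.

Next, $\Hom(M^\mu,M^\lambda)$ is the subspace of $M^\lambda$ killed by the $H_i-g_i$ with $s_i\in\Sigma_\mu$, and composition is multiplication of representatives. The elements $H_i-g_i$ have degree zero and are fixed by $\vartheta$. So these graded subspaces are the same for both products, and the composition gets twisted by $\vartheta$.
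\end{proof}

Let $\bH_\mu$ be the finite Yokonuma algebra generated by the $t_j$ and the $H_i$ with $s_i\in\Sigma_\mu$, subject to the relations not involving the $x_j$. For a tuple $\chi$ of $m$th roots of unity, let $c(\chi)$ be the idempotent of $\CC[t_1,\dots,t_d]$ on which $t_j=\chi_j$. In each $\Sigma_\mu$-orbit choose $\chi$ whose stabilizer is a standard Young subgroup $\Sigma_{\mu,\chi}\subseteq \Sigma_\mu$. The elements $c(\chi)H_i$, for $s_i\in\Sigma_{\mu,\chi}$, satisfy the Iwahori--Hecke relations. Let $\varepsilon_{\mu,\chi}$ be the corresponding sign idempotent.

\begin{lem}\label{lem:sgn}
Let $V$ be a right $\bH_\mu$-module which is free of rank one over $\CC[t_1,\dots,t_d]$, and such that $H_i$ acts by $-1$ on $Ve_i$ for $s_i\in\Sigma_\mu$. Then
\[
V\cong\bigoplus\nolimits_\chi\varepsilon_{\mu,\chi}\bH_\mu\qquad\text{and}\qquad V\otimes_{\bH_\mu}\bH\cong M^\mu ,
\]
where $\chi$ runs over the chosen representatives.
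\end{lem}
\begin{proof}
The $H_i$ are invertible and permute the weight lines of $V$. Thus the sum of the lines in the orbit of $\chi$ is a submodule of dimension $[\Sigma_\mu:\Sigma_{\mu,\chi}]$, generated by $Vc(\chi)=V\varepsilon_{\mu,\chi}$. It is a quotient of $\varepsilon_{\mu,\chi}\bH_\mu$, which has at most this dimension. This proves the first claim, and shows that all such $V$ are isomorphic.

One example is $\CC[t_1,\dots,t_d]$ with $f\cdot H_i=g_is_i(f)$. Indeed $g_i^2=(q-1)e_ig_i+q$, and both sides of a braid relation produce the same product of conjugates of the $g_i$. This module is $\bH_\mu/\sum_i(H_i-g_i)\bH_\mu$, which gives the second claim.
\end{proof}

\section{Hecke Algebras on Covering Groups and Their Modules}
In this section $G$ is arbitrary. We recall the results of \cite{GGK1} in a form free of coordinates, and derive the facts about intertwiners and Whittaker vectors needed later.

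\subsection{Covering groups}\label{sub:covers}
Let $F$ be a finite extension of $\QQ_p$, with ring of integers $\mathcal O$ and uniformizer $\varpi$. Let $T\subseteq G$ be a split maximal torus with character lattice $X$. As in \cite[\S2]{GGK1}, we take the second Brylinski--Deligne invariant of $\mG$ to be trivial, which is no restriction for $\GL_d$, and we fix a splitting over $G(\mathcal O)$.

The Hilbert symbol $(\,,)$ of degree $n$ is trivial on pairs of units, the character $(\varpi,\cdot)$ of $\kappa^\times$ has order $n$, and $(a,a)=(-1,a)$. The canonical lifts of the root subgroups give elements $\bar w_\alpha(a)$, $\dot s_\alpha:=\bar w_\alpha(1)$ and $\bar h_\alpha(a):=\bar w_\alpha(a)\dot s_\alpha^{-1}$. For $t\in\mT$ and $y,y'\in Y$ we have
\begin{gather}
\bar h_\alpha(a)\bar h_\alpha(b)=(a,b)^{Q(\alpha^\vee)}\bar h_\alpha(ab),\qquad
\dot s_\alpha^2=\bar h_\alpha(-1),\qquad
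\dot s_\alpha\bar h_\alpha(a)\dot s_\alpha^{-1}=\bar h_\alpha(a^{-1}),\label{eq:St1}\\
t\bar w_\alpha(a)t^{-1}=\bar w_\alpha(\alpha(t)a),\qquad
[y(a),y'(b)]=(a,b)^{\Bs(y,y')},\qquad
\Bs(y,\alpha^\vee)=\langle\alpha,y\rangle Q(\alpha^\vee).\label{eq:St2}
\end{gather}
The vectors $n_\alpha\alpha^\vee$ form a root system with base $\{n_\alpha\alpha^\vee\}_{\alpha\in\Delta}$.

Let $T_1$ be the maximal pro-$p$ subgroup of $T(\mathcal O)$, and let $T_\kappa=T(\mathcal O)/T_1$. Let $\cA$ be the genuine part of the group algebra of $\mT/T_1$, and write $\Theta_t$ for the image of $t$. We identify $\zeta\in\mu_n$ with the scalar $\Theta_\zeta$. If $\Theta_\lambda$ denotes the image of a fixed lift of $\lambda(\varpi)$, then
\[
\cA=\bigoplus\nolimits_{\lambda\in Y}\cA_\lambda,\qquad \cA_\lambda=\Theta_\lambda\cA_0,\qquad\cA_0=\CC[T_\kappa].
\]
Let $c(\chi)\in\cA_0$ be the idempotent on which $T_\kappa$ acts by the character $\chi$. A \emph{weight} of a module is a character of $T_\kappa$ occurring in it. The homomorphism $\varphi(y):=[y(\varpi),\cdot\,]$ identifies $Y/\YQ$ with a $W$-stable group of characters of $T_\kappa$. The weights of any $\cA$-module form a union of cosets of $\varphi(Y)$.

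The center $\cZ$ of $\cA$ is spanned by the $\Theta_t$ with $t$ central. The variety $\fX$ of its characters is a finite disjoint union of torsors under $\Hom(\YQ,\CC^\times)$. By the Stone--von Neumann theorem, each $\omega\in\fX$ is the central character of a unique simple $\cA$-module $L_\omega$. It has dimension $|Y/\YQ|$, and its weights form one coset. Let $\sigma_\alpha$ be the automorphism of $\cA$ given by conjugation by $\dot s_\alpha$. These automorphisms define actions of $W$ on $\cA_0$ and on $\cZ$.

\subsection{The pro-$p$ Hecke algebra}
Fix $\alpha\in\Delta$. For $k\in\ZZ$ define
\[
\beta_{\alpha,k}:=\sum_{\substack{a\in F^\times/(1+\varpi\mathcal O)\\ \operatorname{val}(a)=k}}\Theta_{\bar h_\alpha(a)^{-1}},\qquad
e_{\alpha,k}:=\frac1{q-1}\sum_{u\in\kappa^\times}(u,\varpi)^{kQ(\alpha^\vee)}\Theta_{\bar h_\alpha(u)^{-1}},
\]
and put $\sh_\alpha:=\Theta_{\bar h_\alpha(-1)}$ and $z_\alpha:=\Theta_{\bar h_\alpha(\varpi^{n_\alpha})^{-1}}\in\cZ$. We drop the index $\alpha$ when it is clear. The $e_k$, for $k$ modulo $n_\alpha$, are orthogonal idempotents. From \eqref{eq:St1} and \eqref{eq:St2} we get, for $a\in\cA_\lambda$,
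\begin{gather}
\beta_k=(q-1)\Theta_{\bar h(\varpi^k)^{-1}}e_k=(q-1)e_{-k}\Theta_{\bar h(\varpi^k)^{-1}},\label{eq:b1}\\
\beta_{k+n_\alpha}=z\beta_k,\qquad\sigma(\beta_k)=\beta_{-k},\qquad\sigma(z)=z^{-1},\qquad
\sigma(a)\beta_k=\beta_{k+\langle\alpha,\lambda\rangle}a.\label{eq:b2}
\end{gather}
The last identity holds because $\bar h(a)^{-1}=\dot s\,\bar w(a)^{-1}$, so that $\dot st\dot s^{-1}\,\bar h(a)^{-1}=\bar h(\alpha(t)a)^{-1}t$.

\begin{thm}[{\cite[\S\S3--4, Theorem 4.18]{GGK1}}]\label{thm:pres}
The algebra $\cH$ contains $\cA$ and elements $\cT_\alpha$ $(\alpha\in\Delta)$ satisfying the braid relations. The resulting elements $\cT_w$ $(w\in W)$ form a basis of $\cH$ as a left $\cA$-module, and
\begin{align}
\cT_\alpha^2&=q\sh_\alpha+\beta_{\alpha,0}\cT_\alpha,\label{eq:quad}\\
\cT_\alpha a&=\sigma_\alpha(a)\cT_\alpha+\sum\nolimits_{k=0}^{\langle\alpha,\lambda\rangle-1}\beta_{\alpha,k}\,a\qquad(a\in\cA_\lambda).\label{eq:Bern}
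\end{align}
For $l<0$, the symbol $\sum_{k=0}^{l-1}$ means $-\sum_{k=l}^{-1}$.
\end{thm}

To pass between \eqref{eq:Bern} and the expanded form of the Bernstein relation (cf.\ \cite[\S4.3]{BL}), take a lift $t$ of $\lambda(\varpi)$, put $l=\langle\alpha,\lambda\rangle$, and use
\[
\beta_{-j}\Theta_t=(q-1)(-1,\varpi)^{j(1+l)Q(\alpha^\vee)}\,\Theta_{t\bar h(\varpi^j)}\,e_{-j-l}.
\]
By \eqref{eq:Bern}, the $\cT_w$ also form a basis of $\cH$ as a right $\cA$-module.

For $J\subseteq\Delta$, let $\cH_J$ be generated by $\cA$ and the $\cT_\alpha$ with $\alpha\in J$. Let $\cH_{\kappa,J}$ be generated by $\cA_0$ and the same $\cT_\alpha$, and write $\cH_\kappa=\cH_{\kappa,\Delta}$. The algebra $\cH_{\kappa,J}$ is the Yokonuma algebra of a finite Levi subgroup, so it is semisimple.

\subsection{Intertwiners}
Put $b_\alpha:=\sum_{k=0}^{n_\alpha-1}\beta_{\alpha,k}$, $\ \bar e_\alpha:=\sum_{k=0}^{n_\alpha-1}e_{\alpha,k}$ and $\tau_\alpha:=(1-z_\alpha)\cT_\alpha-b_\alpha$.

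\begin{lem}\label{lem:tau}
\begin{enua}
\item $\tau_\alpha a=\sigma_\alpha(a)\tau_\alpha$ for all $a\in\cA$.
\item $\tau_\alpha^2=\sh_\alpha\big(q(1-z_\alpha)(1-z_\alpha^{-1})(1-\bar e_\alpha)+(q-z_\alpha)(q-z_\alpha^{-1})\bar e_\alpha\big)$.
\item $\cZ^{W_J}$ is central in $\cH_J$.
\end{enua}
\end{lem}
\begin{proof}
For $a\in\cA_\lambda$, \eqref{eq:b2} gives $ba-\sigma(a)b=(1-z)\sum_{k=0}^{\langle\alpha,\lambda\rangle-1}\beta_ka$. Together with \eqref{eq:Bern} this proves (a). Part (c) follows from (a), since $1-z$ is not a zero divisor.

By (a), $\tau^2=(1-z^{-1})\tau\cT-\sigma(b)\tau$. Expanding with \eqref{eq:quad},
\[
\tau^2=q\sh(1-z)(1-z^{-1})+\sigma(b)b+\big[(1-z^{-1})((1-z)\beta_0-b)-(1-z)\sigma(b)\big]\cT .
\]
The bracket vanishes because $\sigma(b)=\beta_0+z^{-1}(b-\beta_0)$. For $0\leq j,k<n_\alpha$, \eqref{eq:b1} gives
\[
\beta_{-j}\beta_k=\delta_{jk}(q-1)^2(-1,\varpi)^{kQ(\alpha^\vee)}e_k=\delta_{jk}(q-1)^2\sh e_k .
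\]
Hence $\sigma(b)b=(q-1)^2\sh\bar e$. Part (b) now follows from $q(1-z)(1-z^{-1})+(q-1)^2=(q-z)(q-z^{-1})$.
\end{proof}

\subsection{The Gelfand--Graev module}
We take the Whittaker character of conductor $\varpi\mathcal O$.

\begin{thm}[{\cite[(5.2), Theorem 5.13]{GGK1}}]\label{thm:GG}
We have $\cW\cong\cW_\kappa\otimes_{\cH_\kappa}\cH$, where $\cW_\kappa=v\cA_0$ is free of rank one over $\cA_0$ and $v\cT_\alpha=v\gamma_\alpha$. Here $\gamma_\alpha$ is a unit in the span of the $\Theta_{\bar h_\alpha(u)}$, $u\in\kappa^\times$, and $\gamma_\alpha e_{\alpha,0}=-e_{\alpha,0}$.
\end{thm}

The eigenvalues of $\gamma_\alpha$ are Gauss sums, but only the stated properties will be used. Note that $\cW=v\cA$ is free of rank one over $\cA$. For a right $\cH_{\kappa,J}$-module $M$, define the space of \emph{Whittaker vectors}
\[
\Wh_J(M):=\{\bm\in M\mid \bm\cT_\alpha=\bm\gamma_\alpha\text{ for all }\alpha\in J\}=\Hom_{\cH_{\kappa,J}}(\cW_\kappa,M).
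\]
The functor $\Wh_J$ is exact. We call $M$ \emph{generic} if $\Wh_J(M)\neq0$. For an $\cH$-module $M$ we have $\Wh_\Delta(M)=\Hom_\cH(\cW,M)$.

The algebra $\cH_\kappa$ has the standard basis $\cT_g$, with $g$ in the normalizer of the torus over $\kappa$, and $\cT_w=\cT_{\dot w}$. Define $\gamma_w^*\in\cA_0^\times$ by $v\cT_{\dot w^{-1}}=v\gamma_w^*$. Let ${}^JW$ be the set of shortest representatives of $W_J\backslash W$. The next lemma is a form of Rodier's heredity.

\begin{lem}\label{lem:hered}
For any $\cH_{\kappa,J}$-module $M$, the map
\[
\Wh_J(M)\to\Wh_\Delta(M\otimes_{\cH_{\kappa,J}}\cH_\kappa),\qquad
\bm\mapsto\sum\nolimits_{w\in{}^JW}q^{-\ell(w)}\,\bm\gamma_w^*\otimes\cT_w,
\]
is bijective. In particular, induction from $\cH_J$ to $\cH$ preserves the dimension of the space of Whittaker vectors.
\end{lem}
\begin{proof}
Let $\mathrm{pr}:\cH_\kappa\to\cH_{\kappa,J}$ be the projection along the standard basis. It is a bimodule map. The coefficient of $\cT_1$ in $\cT_g\cT_{g'^{-1}}$ is $q^{\ell(g)}\delta_{g,g'}$, so $\mathrm{pr}(\cT_w\cT_{\dot w'^{-1}})=q^{\ell(w)}\delta_{w,w'}$ for $w,w'\in{}^JW$. Hence $\bm\otimes h\mapsto\bm\,\mathrm{pr}(h\,\cdot)$ is an isomorphism from the induced module to the coinduced module. Its inverse is $\phi\mapsto\sum_wq^{-\ell(w)}\phi(\cT_{\dot w^{-1}})\otimes\cT_w$. The first claim is now Frobenius reciprocity. The second follows since $\cH=\bigoplus_{w\in{}^JW}\cH_J\cT_w$.
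\end{proof}

\section{The Identification Theorems}
In this section $G=\GL_d$ with $d\geq 2$, and we prove Theorem \ref{A}. Let $u_0$ generate $\kappa^\times$, and put
\[
\zeta:=(\varpi,u_0),\qquad \xi:=\zeta^{2\mathbf p-\mathbf q},\qquad\eta:=\zeta^{\mathbf q}.
\]
Since $Q(\alpha^\vee)=2\mathbf p-\mathbf q$, the order of $\xi$ is $n_\alpha$. We write $i$ for the index $\alpha_i=\epsilon_i-\epsilon_{i+1}$.

\subsection{Identification of the Hecke algebras and modules}
\begin{thm}\label{thm:ident}
There is an isomorphism $\bH(\xi,\eta)\cong\cH$ under which $M^{(d)}\cong\cW$. Consequently $\cS\cong\bbS(1,d;\xi,1)^\vartheta$. The monomials $t^ax^\lambda H_w$, with $a\in(\ZZ/m)^d$, $\lambda\in\ZZ^d$ and $w\in\Sigma_d$, form a basis of $\bH(\xi,\eta)$ and of $\bH(\xi,1)$.
\end{thm}
\begin{proof}
\textit{Step 1: The finite part.}
Set $t_j:=\Theta_{\epsilon_j(u_0)}$, so that $e_i=e_{\alpha_i,0}$. Define
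\[
\sk_i:=\tfrac12(1+\sh_i)+\tfrac{\sqrt{-1}}2(1-\sh_i),\qquad H_i:=\sk_i\cT_i .
\]
Then $\sk_i^2=\sh_i$ and $\sk_ie_i=e_i$, and $\sk_i$ commutes with $\cT_i$. So \eqref{eq:quad} and \eqref{eq:Bern} give \eqref{eq:R2}. Both sides of a braid relation for the $H_i$ differ from the corresponding words in the $\cT_i$ by the same product of conjugates of the $\sk_i$. Hence the braid relations hold.

\textit{Step 2: The elements $x_j$.}
Set $x_1:=\Theta_{\epsilon_1}$ and $x_{i+1}:=qH_i^{-1}x_iH_i^{-1}$. The first relation in \eqref{eq:R3} then holds. For $a\in\cA_{\epsilon_i}$, relations \eqref{eq:quad} and \eqref{eq:Bern} give
\[
q\sh_i\cT_i^{-1}a=(\cT_i-(q-1)e_i)a=\sigma_i(a)\cT_i .
\]
By induction,
\[
x_{i+1}=\sk_i\,\sigma_i(x_i)\,\sk_i^{-1},
\]
and $x_j$ is a unit lying in $\cA_{\epsilon_j}$. Thus $x_jt_k=\zeta^{\Bs(\epsilon_j,\epsilon_k)}t_kx_j=\xi^{\delta_{jk}}\eta\,t_kx_j$.

\textit{Step 3: The signs cancel.}
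Let $\epsilon:=(-1,\varpi)^{\mathbf q}=(-1,\varpi)^{2\mathbf p-\mathbf q}\in\{\pm1\}$ and $x':=\sigma_1(x_1)$. By \eqref{eq:St2}, any two of $x_1,x',\sh_1$ commute up to the factor $\epsilon$. If $\epsilon=1$, then $x_2=x'$. If $\epsilon=-1$, then $x_2=\sk_1x'\sk_1^{-1}=-\sqrt{-1}\,\sh_1x'$. In both cases $x_1x_2=x_2x_1$.

\textit{Step 4: The remaining relations.}
For $i\geq2$, $x_1$ commutes with $\cT_i$ and $\sh_i$ by \eqref{eq:St2} and \eqref{eq:Bern}, and hence with $H_i$. It follows that $H_i$ commutes with $x_j$ for $j<i$. It commutes with $x_{i+2}=q^2H_{i+1}^{-1}H_i^{-1}x_iH_i^{-1}H_{i+1}^{-1}$ by the braid relation, and therefore with $x_j$ for all $j\geq i+2$. Finally, $x_1$ commutes with $x_2,H_2,\dots,H_{d-1}$, hence with every $x_k$. Inductively, $x_{j+1}=qH_j^{-1}x_jH_j^{-1}$ commutes with $x_k$ for $k>j+1$.

\textit{Step 5: Conclusion.}
We have constructed a homomorphism $\bH(\xi,\eta)\to\cH$. The spanning monomials map to a basis, since $x^\lambda$ is a unit in $\cA_\lambda$ and $H_w\in\cA_0^\times\cT_w$. So it is an isomorphism. By Theorem \ref{thm:GG}, $H_i$ acts by $-1$ on $\cW_\kappa e_i$, and Lemma \ref{lem:sgn} gives $\cW\cong M^{(d)}$. The other claims follow from Lemma \ref{lem:twist}.
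\end{proof}

Every $m$th root of unity $\xi$ arises from some cover with $n=m$. So the basis statement holds for every $\bH(\xi,1)$.

\subsection{Identification of the Schur algebras}
Let $\widehat\cH(d)$ be the extended affine Hecke algebra of $\GL_d$ with parameter $q$, and let $\varepsilon_\lambda$ be the sign idempotent of $\Sigma_\lambda$. The quantum affine Schur algebra is
\[
\widehat S(r,d):=\End_{\widehat\cH(d)}\Big(\bigoplus\nolimits_{\lambda\in\Lambda_{r,d}}\varepsilon_\lambda\widehat\cH(d)\Big),\qquad\widehat S(r,0):=\CC .
\]
The Iwahori--Matsumoto involution identifies it with the algebra of \cite{Gr}. The following proof adapts the known block decomposition of affine Yokonuma algebras (see \cite{Cu}).

\begin{thm}\label{thm:wreathSchur}
Let $\xi$ have order $r$, and put $k=m/r$. For every $N\geq1$,
\[
\bbS(N,d;\xi,1)\cong\prod_{\mathbf d\in\Lambda_{k,d}}\widehat S(Nr,d_1)\otimes\dots\otimes\widehat S(Nr,d_k).
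\]
\end{thm}
\begin{proof}
Write $\bH=\bH(\xi,1)$. Choose representatives $\zeta_1,\dots,\zeta_k$ of the $m$th roots of unity modulo $\langle\xi\rangle$. For $\mathbf d\in\Lambda_{k,d}$, let $c_{\mathbf d}:=c(\chi)$, where $\chi$ lists $\zeta_1$ exactly $d_1$ times, then $\zeta_2$ exactly $d_2$ times, and so on.

Conjugation by $x_j$ multiplies the entry $\chi_j$ by $\xi^{-1}$, and conjugation by $H_w$ permutes the entries. Thus every $c(\chi)$ is conjugate to some $c_{\mathbf d}$, and $c_{\mathbf d}\bH c_{\mathbf d'}=0$ for $\mathbf d\neq\mathbf d'$. Hence $\bH$ is a product of matrix algebras over the $c_{\mathbf d}\bH c_{\mathbf d}$, and
\[
\End_\bH(M)=\prod\nolimits_{\mathbf d}\End_{c_{\mathbf d}\bH c_{\mathbf d}}(Mc_{\mathbf d})
\]
for every module $M$. The algebra $c_{\mathbf d}\bH c_{\mathbf d}$ has the basis $c_{\mathbf d}x^{r\lambda}H_w$ with $\lambda\in\ZZ^d$ and $w\in\Sigma_{\mathbf d}$. Iterating \eqref{eq:R3} gives
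\[
H_ix_i^r=x_{i+1}^rH_i+(q-1)\sum\nolimits_{l=0}^{r-1}x_{i+1}^le_ix_i^{r-l}.
\]
For $s_i\in\Sigma_{\mathbf d}$, left multiplication by $c_{\mathbf d}$ kills the terms with $l\neq0$. What remains is the Bernstein relation for the elements $c_{\mathbf d}x_j^r$. Therefore $c_{\mathbf d}\bH c_{\mathbf d}\cong\bigotimes_l\widehat\cH(d_l)$.

By Lemma \ref{lem:sgn}, $M:=\bigoplus_\mu M^\mu$ is the direct sum of the modules $\varepsilon_{\mu,\chi}\bH$. The pairs $(\mu,\chi)$ correspond to multisets of $d$ pairs, each consisting of an index in $\{1,\dots,N\}$ and an $m$th root of unity. Sorting the roots of unity by their cosets, these correspond in turn to a choice of $\mathbf d$ and of compositions $\lambda^{(l)}\in\Lambda_{Nr,d_l}$.

First conjugate $\varepsilon_{\mu,\chi}$ by a $\Sigma_{\mu,\chi}$-invariant monomial in the $x_j$, so that all entries of $\chi$ become representatives $\zeta_l$. Such a monomial commutes with the relevant $H_i$. Then conjugate by $H_w$, where $w$ rearranges the blocks of $\Sigma_{\mu,\chi}$ and preserves the order within each block. Since $H_wH_iH_w^{-1}=H_{w(i)}$ whenever $w(i+1)=w(i)+1$, a suitable $w$ yields $\bigotimes_l\varepsilon_{\lambda^{(l)}}\in c_{\mathbf d}\bH c_{\mathbf d}$. Thus
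\[
Mc_{\mathbf d}\cong\bigotimes\nolimits_l\ \bigoplus\nolimits_{\lambda\in\Lambda_{Nr,d_l}}\varepsilon_\lambda\widehat\cH(d_l),
\]
and the theorem follows.
\end{proof}

\begin{rmk}\label{rmk:twist}
The largest dimension of a simple $\cH$-module is $|W|\,|Y/\YQ|$, by Lemma \ref{lem:reduce} below. For $\bH(\xi,1)$ it is $d!\,r^d$, by the proof above. For the double cover of $\GL_3$ with $(\mathbf p,\mathbf q)=(0,1)$ we have $|Y/\YQ|=4$, which is not a cube. So in this case $\cH$ is not isomorphic to any untwisted $\bH(\xi,1)$.

The same invariant, together with Theorem \ref{thm:ident}, shows that $\cH$ is isomorphic to the pro-$p$ Hecke algebra of the linear group $\GL_d$ if and only if $\xi=\eta=1$. For Savin's cover this means $n\leq2$. Thus the non-isomorphism stated in \cite[\S1.2.3]{BL} for $n\geq 2$ holds exactly for $n\geq3$.
\end{rmk}

\section{Pro-$p$ Schur Algebras of Arbitrary Type}
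In this section $G$ is again arbitrary, and we prove Theorem \ref{B}.

\subsection{Realization in the quantum torus}
An endomorphism of $\cW=v\cA$ sends $v$ to $va$ for a unique $a\in\cA$, and composition corresponds to the product in $\cA$. We may therefore regard $\cS$ as the subalgebra $\{a\in\cA\mid va\in\Wh_\Delta(\cW)\}$.

\begin{prop}\label{prop:RTT}
Put $R_\alpha:=(1-z_\alpha)\gamma_\alpha-b_\alpha$. Then
\[
\cS=\{a\in\cA\mid aR_\alpha=R_\alpha\,\sigma_\alpha^{-1}(a)\text{ for all }\alpha\in\Delta\}.
\]
\end{prop}
\begin{proof}
Relation \eqref{eq:Bern} gives $\cT z^{-1}=z\cT+(1+z^{-1})b$. Hence $\tau=\cT(1-z^{-1})+z^{-1}b$, that is,
\[
\tau+z^{-1}R=(\cT-\gamma)(1-z^{-1}).
\]
As $1-z^{-1}$ acts injectively on $\cW$, a vector $\bm$ satisfies $\bm\cT=\bm\gamma$ if and only if $\bm\tau=-\bm z^{-1}R$. This holds for $\bm=v$. So Lemma \ref{lem:tau}(a) gives $va\tau=v\tau\sigma^{-1}(a)=-vz^{-1}R\sigma^{-1}(a)$, and the claim follows.
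\end{proof}

The element $R_\alpha$ plays the role of the local scattering matrix of \cite{KP}, which is an $R$-matrix for Savin's cover \cite{BBB}.

\subsection{Basis and multiplication}
Give $Y$ the dominance order, and write $\mu^+$ for the dominant conjugate of $\mu$. For dominant $\lambda$, put
\[
J(\lambda):=\{\alpha\in\Delta\mid\langle\alpha,\lambda\rangle=0\},\qquad{}^\lambda W:={}^{J(\lambda)}W,\qquad\lambda^-:=w_0\lambda,\qquad\cA_{\leq\lambda}:=\bigoplus\nolimits_{\mu^+\leq\lambda}\cA_\mu .
\]
Define $\cA_{<\lambda}$ similarly. Every degree occurring in $\cA_{\leq\lambda}$ is $\geq\lambda^-$. The \emph{lowest term} of an element of $\cA_{\leq\lambda}$ is its component in $\cA_{\lambda^-}$. Clearly $\cA_{\leq\lambda}\cA_{\leq\lambda'}\subseteq\cA_{\leq\lambda+\lambda'}$, and lowest terms multiply.

If $\langle\alpha,\mu\rangle=0$, then $\Theta_\mu$ commutes with $\cT_\alpha$ and $\gamma_\alpha$, by \eqref{eq:St2} and \eqref{eq:Bern}. For $f\in\cA_0$ we then get
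\begin{equation}\label{eq:wall}
v\Theta_\mu f(\cT_\alpha-\gamma_\alpha)=v\Theta_\mu(s_\alpha f-f)\gamma_\alpha .
\end{equation}
In particular $v\cA_\lambda$ is an $\cH_{\kappa,J(\lambda)}$-module, and its space of Whittaker vectors is $v\Theta_\lambda\cA_0^{W_\lambda}$.

\begin{lem}\label{lem:Mackey}
For dominant $\lambda$, multiplication gives an isomorphism of $\cH_\kappa$-modules
\[
\bigoplus_{\mu\leq\lambda,\ \mu\text{ dominant}}v\cA_\mu\otimes_{\cH_{\kappa,J(\mu)}}\cH_\kappa\ \cong\ v\cA_{\leq\lambda}.
\]
More precisely, for $w\in{}^\lambda W$, the operator $\cT_w$ maps $v\cA_\lambda$ into
\[
v\cA_{w^{-1}\lambda}+\sum_{u\in{}^\lambda W,\ \ell(u)<\ell(w)}v\cA_{u^{-1}\lambda}+v\cA_{<\lambda},
\]
and its component in the first summand is bijective.
\end{lem}
\begin{proof}
Let $a\in\cA_\mu$ and $a'=\sigma_\alpha^{-1}(a)$. By \eqref{eq:Bern},
\[
va\cT_\alpha=v\gamma_\alpha a'-v\sum\nolimits_{k=0}^{-\langle\alpha,\mu\rangle-1}\beta_{\alpha,k}a' .
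\]
All degrees on the right lie on the segment from $\mu$ to $s_\alpha\mu$, and its interior points have dominant conjugate $<\mu^+$. So the spaces $v\cA_{\leq\lambda}$ and $v\cA_{<\lambda}$ are submodules. If $\langle\alpha,\mu\rangle>0$, the only term of degree $s_\alpha\mu$ is $v\gamma_\alpha a'$.

Write $w=w's_\alpha$ with $\ell(w')<\ell(w)$. Then $w'\in{}^\lambda W$ and $\langle\alpha,w'^{-1}\lambda\rangle>0$. So the second claim follows by induction on $\ell(w)$. The first claim follows from it by triangularity and induction on $\lambda$.
\end{proof}

For dominant $\lambda$ and $f\in\cA_0^{W_\lambda}$, define $\theta_{\lambda,f}\in\cA$ by
\begin{equation}\label{eq:theta}
v\,\theta_{\lambda,f}:=\sum\nolimits_{w\in{}^\lambda W}q^{-\ell(w)}\,v\,\Theta_\lambda f\gamma_w^*\,\cT_w .
\end{equation}
Put $\cS_{\leq\lambda}:=\cS\cap\cA_{\leq\lambda}$ and $\cS_{<\lambda}:=\cS\cap\cA_{<\lambda}$.

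\begin{thm}\label{thm:basis}
\begin{enua}
\item The elements $\theta_{\lambda,f}$ form a basis of $\cS$, where $\lambda$ is dominant and $f=\sum_{\chi\in\mathfrak o}c(\chi)$ for a $W_\lambda$-orbit $\mathfrak o$ of characters of $T_\kappa$. Those with $\lambda\leq\lambda'$ span $\cS_{\leq\lambda'}$.
\item Taking the lowest term is an isomorphism $\cS_{\leq\lambda}/\cS_{<\lambda}\cong\Theta_{\lambda^-}\cA_0^{W_{\lambda^-}}$. Hence the associated graded algebra of $\cS$ is the subalgebra $\bigoplus_{\mu\text{ antidominant}}\Theta_\mu\cA_0^{W_\mu}$ of $\cA$.
\end{enua}
\end{thm}
\begin{proof}
Part (a) follows by applying Lemma \ref{lem:hered} to each summand in Lemma \ref{lem:Mackey}.

For (b), only the longest element of ${}^\lambda W$ contributes to the lowest term of \eqref{eq:theta}. By Lemma \ref{lem:Mackey}, this term is nonzero when $f\neq0$. So the lowest term map is injective on $\cS_{\leq\lambda}/\cS_{<\lambda}$.

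Now let $\alpha\in\Delta$ be orthogonal to $\lambda^-$. The degrees of $\cA_{\leq\lambda}$ form an $s_\alpha$-stable set bounded below by $\lambda^-$, so $\lambda^-$ is the only one on the line $\lambda^-+\ZZ\alpha^\vee$. The operator $\cT_\alpha-\gamma_\alpha$ preserves degrees modulo $\ZZ\alpha^\vee$. It therefore kills $va_{\lambda^-}$ for every $a\in\cS_{\leq\lambda}$. By \eqref{eq:wall}, $a_{\lambda^-}\in\Theta_{\lambda^-}\cA_0^{W_{\lambda^-}}$. This space has the same dimension as $\cA_0^{W_\lambda}$, which proves (b).
\end{proof}

This gives a finite multiplication rule. One multiplies $\theta_{\lambda,f}$ and $\theta_{\lambda',f'}$ as skew Laurent polynomials in $\cA$. Then, for the dominant $\mu\leq\lambda+\lambda'$ in decreasing order, one subtracts the unique $\theta_{\mu,f''}$ that cancels the component of degree $\mu^-$.

\begin{cor}\label{cor:center}
The center of $\cS$ is $\cZ^W$. The algebra $\cS$ is commutative if and only if $\YQ=Y$.
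\end{cor}
\begin{proof}
By Lemma \ref{lem:tau}(c), $\cZ^W$ lies in the center of $\cS$. Let $a\neq0$ be central, and let $\lambda$ be maximal among the indices in its expansion. For strictly antidominant $\mu$, every $a'_\mu\in\cA_\mu$ is the lowest term of some $a'\in\cS_{\leq\mu^+}$. Comparing the components of degree $\lambda^-+\mu$ in $aa'=a'a$ shows that $a_{\lambda^-}$ commutes with $a'_\mu$. Such elements and their inverses generate $\cA$, so $a_{\lambda^-}\in\cZ$.

By Theorem \ref{thm:basis}(b), $a_{\lambda^-}$ is fixed by $W_{\lambda^-}$. The sum of its conjugates over $W/W_{\lambda^-}$ lies in $\cZ^W\cap\cS_{\leq\lambda}$ and has the same lowest term. Subtracting this sum and repeating, we find $a\in\cZ^W$.

If $\YQ=Y$, then $\cA$ is commutative, and so is $\cS$. Conversely, if $\cS$ is commutative, then the spaces $\cA_\mu$ with $\mu$ strictly antidominant commute with each other. Hence $\cA$ is commutative and $\YQ=Y$.
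\end{proof}

\section{Schur Duality}
In this section we prove Theorem \ref{C}. Since $\cW_\kappa$ is a cyclic module over a semisimple algebra, there is an idempotent $\varepsilon\in\cH_\kappa$ with
\[
\cW\cong\varepsilon\cH,\qquad\cS\cong\varepsilon\cH\varepsilon,\qquad\Wh_\Delta(M)\cong M\varepsilon .
\]
The algebras $\cH$ and $\cS$ are finite modules over the Noetherian ring $\cZ^W$. Define
\[
\delta:=\min\{|J| : J\subseteq\Delta,\ \cH_J\text{ has a non-generic simple module}\}.
\]
We have $\delta\geq1$, since the Whittaker condition is empty for $J=\emptyset$.

\subsection{The non-generic locus}
For $\omega\in\fX$, let $V_\omega\subseteq Y_\QQ$ be spanned by
\begin{itemize}
\item the coroots $w\alpha^\vee$, for $w\in W$ and $\alpha\in\Delta$ with $\omega(wz_\alpha)\in\{1,q,q^{-1}\}$, and
\item the subspaces $(w-1)Y_\QQ$, for $w\in W$ with $w\omega=\omega$.
\end{itemize}
Each $(w-1)Y_\QQ$ is spanned by coroots, and $V_{w\omega}=wV_\omega$. So every $W$-orbit in $\fX$ contains a point $\omega$ with $V_\omega=\QQ J^\vee$ for some $J\subseteq\Delta$. The next lemma follows the pattern of Lusztig's reduction theorem \cite{Lu}.

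\begin{lem}\label{lem:reduce}
Suppose that $V_\omega=\QQ J^\vee$. Every simple $\cH$-module $M$ on which $\cZ^W$ acts through $\omega$ is induced from $\cH_J$. Moreover, the largest dimension of a simple $\cH$-module is $|W|\,|Y/\YQ|$.
\end{lem}
\begin{proof}
Write $M=\bigoplus_{\omega'\in W\omega}M_{\omega'}$ as the sum of its generalized $\cZ$-eigenspaces. By Lemma \ref{lem:tau}(c), $M':=\bigoplus_{\omega'\in W_J\omega}M_{\omega'}$ is an $\cH_J$-submodule.

Let $u=s_{\alpha_l}\cdots s_{\alpha_1}$ be a reduced expression of an element that is shortest in $uW_J$, and let $\omega'\in W_J\omega$. The coroots $s_{\alpha_1}\cdots s_{\alpha_{i-1}}\alpha_i^\vee$ do not lie in $V_{\omega'}=\QQ J^\vee$. So $s_{\alpha_{i-1}}\cdots s_{\alpha_1}\omega'$ takes a value outside $\{1,q^{\pm1}\}$ on $z_{\alpha_i}$. By Lemma \ref{lem:tau}(a,b), the product $\tau_{\alpha_1}\cdots\tau_{\alpha_l}$ is a bijection $M_{\omega'}\to M_{u\omega'}$.

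The stabilizer of $\omega$ lies in $W_J$, so the sets $uW_J\omega$ are disjoint. Thus $\dim M=[W:W_J]\dim M'$. The map $M'\otimes_{\cH_J}\cH\to M$ is nonzero, hence onto, hence bijective.

Finally, every simple module is a quotient of some $L_\omega\otimes_\cA\cH$, which has dimension $|W|\,|Y/\YQ|$. For $\omega$ in general position we have $V_\omega=0$, and the first claim shows that this dimension is attained.
\end{proof}

\begin{prop}\label{prop:codim}
The support of $\cH/\cH\varepsilon\cH$ in $\Spec\cZ^W$ has codimension $\delta$. It is empty if and only if $\delta=\infty$.
\end{prop}
\begin{proof}
The closed points of the support are the central characters of the non-generic simple modules. Let $\omega$ lie over such a point. By Lemmas \ref{lem:reduce} and \ref{lem:hered}, $\dim V_\omega\geq\delta$. The character $\omega$ takes values in $\{1,q^{\pm1}\}$ on a family of homogeneous units whose degrees span $V_\omega$. These are the relevant $wz_\alpha$, and the elements $w(\Theta_t)\Theta_t^{-1}$ with $t$ central and $w\omega=\omega$. So $\omega$ lies in one of finitely many subvarieties of $\fX$ of codimension at least $\delta$.

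Conversely, let $M'$ be a non-generic simple $\cH_J$-module. A character of $Y/\ZZ J^\vee$ defines an automorphism of $\cH_J$ that rescales the $\cA_\lambda$ and fixes $\cH_{\kappa,J}$. Twisting $M'$ by these automorphisms and inducing to $\cH$ gives non-generic modules, by Lemma \ref{lem:hered}. Their central characters fill a subvariety of codimension $|J|$.
\end{proof}

\subsection{The double centralizer property}
\begin{lem}\label{lem:Frob}
Let $M\neq0$ be a finitely generated left $\cH$-module. The least $i$ with $\Ext^i_\cH(M,\cH)\neq0$ is the codimension of the support of $M$ in $\Spec\cZ^W$.
\end{lem}
\begin{proof}
Let $\pi:\cH\to\cA$ be the coefficient of $\cT_{w_0}$ in the left $\cA$-basis $\{\cT_w\}$. By \eqref{eq:Bern}, $\pi(\cT_u\cT_wa)=\pi(\cT_u\cT_w)\sigma_{w_0}(a)$, where $\sigma_{w_0}$ is conjugation by $\dot w_0$. If $\ell(u)+\ell(w)\leq\ell(w_0)$, then $\pi(\cT_u\cT_w)=\delta_{uw,w_0}$. By triangularity, $h\mapsto\pi(\cdot\,h)$ is an isomorphism of left $\cH$-modules $\cH\cong\Hom_\cA(\cH,\cA)$.

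Similarly, the projection $\cA\to\cZ$ gives $\cA\cong\Hom_\cZ(\cA,\cZ)$. Dual bases are $\{\Theta_t\}$ and $\{\Theta_t^{-1}\}$, with $t$ running over representatives modulo the center. Hence $\cH\cong\Hom_\cZ(\cH,\cZ)$. As $\cH$ is free over $\cZ$, we get $\Ext^i_\cH(M,\cH)\cong\Ext^i_\cZ(M,\cZ)$.

The ring $\cZ$ is regular, equidimensional and finite over $\cZ^W$. So the claim is the usual equality of grade and codimension.
\end{proof}

\begin{thm}\label{thm:duality}
\begin{enua}
\item The map $\cH^{\mathrm{op}}\to\End_\cS(\cW)$ is injective. It is bijective if and only if $\delta\geq2$.
\item If $2\leq\delta<\infty$, the least $i>0$ with $\Ext^i_\cS(\cW,\cW)\neq0$ is $\delta-1$.
\item $\cW$ is a progenerator of the category of $\cH$-modules if and only if $\delta=\infty$.
\end{enua}
\end{thm}
\begin{proof}
The module $\varepsilon\cH$ is a progenerator if and only if $\cH\varepsilon\cH=\cH$. So (c) follows from Proposition \ref{prop:codim}, and it implies (a) when $\delta=\infty$. Assume from now on that $\delta<\infty$.

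Let $P_\bullet\to\varepsilon\cH$ be a resolution by finitely generated projective left $\cS$-modules. Consider the complex of projective left $\cH$-modules
\[
C_\bullet:\qquad\cdots\to\cH\varepsilon\otimes_\cS P_1\to\cH\varepsilon\otimes_\cS P_0\to\cH,
\]
with $\cH$ in degree $0$. By adjunction, $\Hom_\cH(C_\bullet,\cH)$ is the complex $\cH\to\Hom_\cS(P_0,\cW)\to\Hom_\cS(P_1,\cW)\to\cdots$. Its cohomology groups $H^0$ and $H^1$ are the kernel and cokernel of the map in (a), and $H^{i+1}=\Ext^i_\cS(\cW,\cW)$ for $i\geq1$.

The complex $\varepsilon C_\bullet$ is exact. So each $H_j(C_\bullet)$ is a finitely generated module over $\cH/\cH\varepsilon\cH$, and $H_0(C_\bullet)=\cH/\cH\varepsilon\cH$. By Proposition \ref{prop:codim} and Lemma \ref{lem:Frob}, $\Ext^i_\cH(H_j(C_\bullet),\cH)=0$ for $i<\delta$, while $\Ext^\delta_\cH(H_0(C_\bullet),\cH)\neq0$. The spectral sequence
\[
\Ext^i_\cH(H_j(C_\bullet),\cH)\Rightarrow H^{i+j}
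\]
now gives $H^i=0$ for $i<\delta$ and $H^\delta\neq0$. This proves (a) and (b).
\end{proof}

\subsection{Computation of $\delta$}
We need one source of generic modules and one source of non-generic modules. The first is the free orbit argument (cf.\ \cite{GGK2,Ka}). The second is the Hecke algebra form of the theta representations of \cite{KP}.

\begin{lem}\label{lem:free}
Suppose that every coset of $\varphi(Y)$ contains a character with trivial stabilizer in $W_J$. Then every nonzero $\cH_J$-module $M$ is generic.
\end{lem}
\begin{proof}
The module $M$ has such a character $\chi$ as a weight. The vectors $vc(\chi)\cT_w$, for $w\in W_J$, are nonzero and have distinct weights. So $c(\chi)\cH_{\kappa,J}$ embeds in $\cW_\kappa$, and it is a direct summand by semisimplicity. Hence $\Wh_J(M)$ contains a copy of $Mc(\chi)\neq0$.
\end{proof}

\begin{lem}\label{lem:theta}
Let $J\subseteq\Delta$. There is $\omega\in\fX$ such that $L_\omega$ has weights $\varphi(Y)$ and $\omega(z_\alpha)=q^{-1}$ for all $\alpha\in J$. For any such $\omega$, the module $L_\omega$ extends to $\cH_J$ in such a way that, for $\alpha\in J$ and $0\leq k<n_\alpha$, the element $\cT_\alpha$ acts on $L_\omega e_{\alpha,-k}$ as $q\,\Theta_{\bar h_\alpha(\varpi^k)^{-1}}$.
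\end{lem}
\begin{proof}
Start with a simple $\cA$-module having the trivial weight, and twist it by a character of $Y$. The degrees $-n_\alpha\alpha^\vee$ of the $z_\alpha$ are linearly independent, so the values $\omega(z_\alpha)$ can be prescribed. The weight $\varphi(y)$ lies in the image of $e_{\alpha,-\langle\alpha,y\rangle}$, so $\bar e_\alpha$ acts as $1$ on $L_\omega$.

The function $\log|\omega|$ defines a linear form on $Y_\QQ$ that is positive on $J^\vee$. Hence the characters $w\omega$, $w\in W_J$, are distinct, and none of them equals $1$ on any $z_\alpha$ with $\alpha\in J$. Filtering by length, we see that $I:=L_\omega\otimes_\cA\cH_J$ is the direct sum of generalized eigenspaces $I_{w\omega}$, each of dimension $\dim L_\omega$, with $I_\omega=L_\omega\otimes1$. Each $1-z_\alpha$ is invertible on $I$.

The element $\tau_\alpha$ maps $I_\omega$ injectively to $I_{s_\alpha\omega}$, and therefore onto it. By Lemma \ref{lem:tau}(b), $\tau_\alpha^2$ kills $I_\omega$. So $\tau_\alpha$ kills $I_{s_\alpha\omega}$. It follows that $I':=\bigoplus_{w\neq1}I_{w\omega}$ is stable under $\cA$ and the $\tau_\alpha$, and hence under $\cH_J$. On $I/I'\cong L_\omega$ we have $\tau_\alpha=0$, that is, $\cT_\alpha=b_\alpha/(1-q^{-1})$. The formula now follows from \eqref{eq:b1}.
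\end{proof}

To work with alcoves, we identify the characters of $T_\kappa$ with $\frac1mX/X$. We do this by means of a generator $u_0$ of $\kappa^\times$ with $(\varpi,u_0)=e^{2\pi\sqrt{-1}/n}$. Then $\varphi(y)=\frac1n\Bs(y,\cdot)$, and
\begin{equation}\label{eq:phi}
\varphi(y)(\alpha^\vee)=\langle\alpha,y\rangle\,Q(\alpha^\vee)/n\ \in\ \tfrac1{n_\alpha}\ZZ/\ZZ .
\end{equation}
Let $f_G$ be the number of components of the center of $G$. It is the order of the torsion subgroup of $X/\ZZ\Phi$. Let $\Phi_J$ be the root system spanned by $J$.

\begin{lem}\label{lem:alcove}
Suppose that $\gcd(n,f_G)=1$ and that $\nu(\alpha^\vee)<1$ for all positive $\alpha\in\Phi_J$. Then the hypothesis of Lemma \ref{lem:free} holds for $J$.
\end{lem}
\begin{proof}
The image of $Y\to\ZZ^J$, $y\mapsto(\langle\alpha,y\rangle)_{\alpha\in J}$, has index $|(X\cap\QQ J)/\ZZ J|$. This divides $f_G$, so it is prime to $n$. By \eqref{eq:phi}, within a given coset we can shift the values $\chi(\alpha^\vee)$, $\alpha\in J$, independently by multiples of $1/n_\alpha$. So the coset contains $\chi$ for which there is $x\in\QQ J$ with
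\[
\chi(\alpha^\vee)\equiv x(\alpha^\vee)\pmod\ZZ,\qquad0<x(\alpha^\vee)\leq1/n_\alpha\qquad(\alpha\in J).
\]
Then $0<x(\alpha^\vee)\leq\nu(\alpha^\vee)<1$ for all positive $\alpha\in\Phi_J$. That is, $x$ lies in the open fundamental alcove of $W_J\ltimes\ZZ J$.

Let $w\in W_J$ fix $\chi$, and lift $\chi$ to $\tilde\chi\in X_\QQ$. As $\tilde\chi-x$ is integral on $J^\vee$, we have $(1-w)(\tilde\chi-x)\in\ZZ J$. Hence $\mu:=x-wx$ lies in $X\cap\QQ J$, and $f_G\mu\in\ZZ J$. The affine map $g:x'\mapsto wx'+\mu$ fixes $x$, so it stabilizes the alcove.

Suppose that $w\neq1$. Passing to a component of $J$ on which $w$ is nontrivial, we may assume that $J$ is connected. Let $\alpha_0^\vee$ be its highest coroot. If $g$ preserved the wall $\alpha_0^\vee=1$, it would fix the vertex $0$, and $w$ would be trivial. So $g$ carries the affine function $1-\alpha_0^\vee$ to some $\alpha^\vee$ with $\alpha\in J$, and $n_\alpha=n_{\alpha_0}$. Since $n_{\alpha_0}\nu(\alpha_0^\vee)$ is an integer smaller than $n_{\alpha_0}$,
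\[
1/n_\alpha\ \geq\ x(\alpha^\vee)=1-x(\alpha_0^\vee)\ \geq\ 1-\nu(\alpha_0^\vee)\ \geq\ 1/n_{\alpha_0}.
\]
Equality holds throughout, so $x=\nu$ on $J^\vee$. Then $nx$ is integral on $J^\vee$, whence $n\mu\in\ZZ J$. By coprimality $\mu\in\ZZ J$. So $g$ lies in $W_J\ltimes\ZZ J$ and stabilizes an alcove, which forces $g=1$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:delta}
\begin{enua}
\item $\delta=1$ if and only if some reflection acts trivially on $Y/\YQ$. This happens exactly when there is a root $\alpha$ with $n_\alpha=1$, or with $\alpha\in2X$ and $n_\alpha\in\{2,4\}$.
\item $\delta\leq\delta_0$, with $\delta_0$ as in \eqref{eq:delta0}. Equality holds if $\gcd(n,f_G)=1$.
\end{enua}
\end{thm}
\begin{proof}
(a) The reflection $s_\alpha$ acts trivially on $Y/\YQ$ if and only if $n$ divides $\langle\alpha,y\rangle\langle\alpha,y'\rangle Q(\alpha^\vee)$ for all $y,y'\in Y$. As $\langle\alpha,Y\rangle$ is $\ZZ$ or $2\ZZ$, this gives the stated list. By conjugation it suffices to consider simple roots.

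If $s_\alpha$ acts nontrivially on $\varphi(Y)$, it cannot fix a whole coset pointwise. Lemma \ref{lem:free} then applies to $J=\{\alpha\}$.

Suppose that $s_\alpha$ acts trivially, and take $L_\omega$ from Lemma \ref{lem:theta} with $J=\{\alpha\}$. On $L_\omega e_0$, the element $\cT_\alpha-\gamma_\alpha$ acts as $q+1$. If $n_\alpha\leq2$, then $L_\omega=L_\omega e_0$, so $L_\omega$ is not generic.

If $n_\alpha=4$, then $L_\omega=L_\omega e_0\oplus L_\omega e_2$, and $z':=\Theta_{\bar h_\alpha(\varpi^2)^{-1}}$ lies in $\cZ$. On the second summand $\cT_\alpha$ acts as $q\,\omega(z')$, while $\gamma_\alpha$ acts as a scalar independent of $\omega$. Twisting by a character of $Y$ with value $\sqrt{-1}$ at $\alpha^\vee$ preserves $\omega(z_\alpha)$ and changes the sign of $\omega(z')$. For at least one of the two signs, $\cT_\alpha-\gamma_\alpha$ is invertible on $L_\omega$. So $\delta=1$ in this case too.

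(b) Let $\alpha$ be a positive root with $\nu(\alpha^\vee)\geq1$, and put $J=\supp\alpha$. We claim that every $\varphi(y)$ is trivial on some coroot of $\Phi_J$. Otherwise the form $x=\frac1n\Bs(y,\cdot)$ on $\QQ J^\vee$ satisfies
\[
x(\alpha'^\vee)\in\tfrac1{n_{\alpha'}}\ZZ\setminus\ZZ\qquad\text{for all }\alpha'\in\Phi_J .
\]
This condition is invariant under $W_J\ltimes\ZZ J$, so we may move $x$ into the open fundamental alcove. Then $x\geq\nu$ on $J^\vee$, and $1>x(\alpha^\vee)\geq\nu(\alpha^\vee)\geq1$. This proves the claim.

Take $L_\omega$ from Lemma \ref{lem:theta} for this $J$. A nonzero $\cH_{\kappa,J}$-homomorphism $\cW_\kappa\to L_\omega$ would be nonzero on the line of some weight $\chi\in\varphi(Y)$. Since the $\cT_w$ are invertible, it would be nonzero on the lines of all weights in $W_J\chi$. By the claim, one of these weights is trivial on $\alpha'^\vee$ for some $\alpha'\in J$. But $\cT_{\alpha'}$ acts by $-1$ on that line and by $q$ on its image. So $L_\omega$ is not generic, and $\delta\leq|J|$.

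If $|J|<\delta_0$, then $\nu(\alpha^\vee)<1$ for all positive $\alpha\in\Phi_J$. When $\gcd(n,f_G)=1$, Lemmas \ref{lem:alcove} and \ref{lem:free} show that every simple $\cH_J$-module is generic. Hence $\delta=\delta_0$.
\end{proof}

\begin{expl}
\begin{enua}
\item For every cover of $\GL_d$, we have $\delta=n_\alpha$ if $n_\alpha<d$, and $\delta=\infty$ otherwise.
\item Consider $\mathrm{Sp}_{2d}$ with $Q=1$ on the short coroots and $n$ odd. Then $\delta=(n+1)/2$ if $n<2d$, and $\delta=\infty$ otherwise.
\item For $\mathrm{SL}_2$ with $Q(\alpha^\vee)=1$, the double centralizer property fails exactly for $n\in\{1,2,4\}$. For $n=2$ and $n=4$ we have $\delta=1$ and $\delta_0=\infty$. So the coprimality hypothesis cannot be dropped from Theorem \ref{thm:delta}(b).
\end{enua}
\end{expl}

\subsection{Descent to the Iwahori level}
The Iwahori--Hecke algebra is $c(\mathbf 1)\cH c(\mathbf 1)$, and its Gelfand--Graev module is $\cW^I=\cW c(\mathbf 1)$.

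\begin{cor}\label{cor:Iwahori}
Parts \textup{(a)} and \textup{(b)} of Theorem \ref{C} hold for $c(\mathbf 1)\cH c(\mathbf 1)$, the module $\cW^I$ and its endomorphism algebra.
\end{cor}
\begin{proof}
Put $\mathbf e:=\sum_{\chi\in\varphi(Y)}c(\chi)\in\cZ^W$. Its summands are conjugate to $c(\mathbf 1)$ under the $\Theta_\lambda$. So $\cH\mathbf e$ is a matrix algebra over $c(\mathbf 1)\cH c(\mathbf 1)$, and $\cS\mathbf e=\End(\cW^I)$. As a module over $\cS\mathbf e$, the space $\cW\mathbf e$ is a direct sum of copies of $\cW^I$. It therefore suffices to treat $\cH\mathbf e$.

The proof of Theorem \ref{thm:duality} applies to $\cH\mathbf e$, with $\delta$ replaced by the codimension $\delta_I\geq\delta$ of the support of $\mathbf e(\cH/\cH\varepsilon\cH)$. The non-generic modules used in Theorem \ref{thm:delta} have all their weights in $\varphi(Y)$. So do the families induced from them in Proposition \ref{prop:codim}. Hence $\delta_I=1$ when $\delta=1$, and $\delta\leq\delta_I\leq\delta_0$ in general.
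\end{proof}

\end{document}
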